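\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ip}[2]{\langle {#1}, {#2} \rangle}

\title[Explicit optimal bases for phase retrieval]{Explicit optimal bases for the crystallographic phase retrieval problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
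We study the recovery of a signal $x\in\R^N$ from its power spectrum when $x$ is $M$-sparse in a known basis. Edidin and Suresh proved that for a generic basis every such signal is determined up to sign if $N\ge 4M-2$, and a generic one if $N\ge 2M$. Their proof exhibits no such basis and gives no algorithm. We show that an explicit, arbitrarily small perturbation of any rational basis attains both bounds, and that every rational $M$-sparse signal with $N\ge 4M-2$ is then recovered in deterministic polynomial time. We obtain the same results for orthonormal bases, where the known generic bounds were $N\ge 4M+2$ and $N\ge 2M+2$. Finally, we prove that for $N\ge5$ no basis improves on either of our bounds.
\end{abstract}
\maketitle

\section{Introduction}
In crystallographic phase retrieval one observes the power spectrum of a sparse signal $x\in\R^N$ and wishes to reconstruct $x$. The power spectrum consists of the numbers $|\hat x[k]|^2$, where $\hat x[k]=\sum_{n\in\Z_N}x[n]\omega^{-nk}$ and $\omega=e^{2\pi\sqrt{-1}/N}$. It is the Fourier transform of the periodic auto-correlation $a_x[\ell]=\sum_n x[n]x[n+\ell]$, and it is determined by its first
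$$R=\lfloor N/2\rfloor+1$$
entries. For sparsity in the standard basis, conjectural uniqueness bounds were formulated in \cite{BE}.

Edidin and Suresh \cite{ES} proved uniqueness theorems for signals which are sparse in a \emph{generic} basis. As they point out in their last section, their dimension count neither certifies a particular basis nor reconstructs the signal. It also leaves open whether some special basis could do better than a generic one. In this paper we construct bases which attain their bounds, give reconstruction algorithms for these bases, and show that no basis does better.

\subsection{Statement of the main results}
Let $\V=(v_1,\dots,v_N)$ be a basis of $\R^N$, which we identify with the matrix having these columns. For $S\subset[1,N]$ let $\LL_S(\V)$ be the span of the $v_j$ with $j\in S$. A vector is \emph{$M$-sparse} if it lies in some $\LL_S(\V)$ with $\#S=M$. An $M$-sparse vector $x$ is \emph{recoverable} if $\pm x$ are the only $M$-sparse vectors with its power spectrum. We call $\V$ \emph{optimal} if the following hold for all $M\geq 1$.
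\begin{itemize}
\item[(i)] If $N\ge 4M-2$ (that is, $2M\le R$), then every $M$-sparse vector is recoverable.
\item[(ii)] If $N\ge 2M$ (that is, $M<R$) and $\#S=M$, then all vectors of $\LL_S(\V)$ outside a proper algebraic subset are recoverable.
\end{itemize}
In this language \cite[Theorem 1.1]{ES} says that a generic basis is optimal.

Let $p$ be the least prime with $p\equiv1\pmod{8N}$ and put $q=p^{2N}$. Let $L$ be the circulant operator $(Lx)[n]=x[n-1]+3x[n]+x[n+1]$, let $\delta_0$ be the unit impulse at $0$, and set
$$g_j=(I-q^jL)^{-1}\delta_0\in\Q^N,\qquad j=1,\dots,N.$$
The eigenvalues of $L$ lie in $[1,5]$, so $g_j$ has Euclidean length at most $1/(q-1)$. Below, \emph{polynomial time} means deterministic time polynomial in $N$ and in the bit lengths of the basis and the signal.

\begin{theorem}\label{thm.main}
Let $\W=(w_1,\dots,w_N)$ be any basis of $\R^N$ and let $\V_\tau=(w_j+\tau g_j)_{j=1}^N$.
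\begin{itemize}
\item[(a)] For all but finitely many $\tau\in\R$, $\V_\tau$ is an optimal basis.
\item[(b)] Suppose that $\W$ is rational with common denominator $d$, that $\tau=1/(dq^B)$ for an integer $B\ge4N^2$, and that $\V_\tau$ is a basis. Then $\V_\tau$ is optimal. If $N\ge4M-2$, every $M$-sparse $x\in\Q^N$ can be computed up to sign from $a_x$ in polynomial time.
\item[(c)] Let $\V_\tau$ be as in (b) and let $N\ge2M$. Then $\pm x$ can be computed from $a_x$ in polynomial time whenever $x=\V_\tau c$ is $M$-sparse, $c\in\Z^N$, and $q$ divides neither $\sum_jc_j$ nor any non-zero $c_j$.
\end{itemize}
\end{theorem}

In (b), $\V_\tau$ is a basis as soon as $B$ exceeds a polynomial in the bit length of $\W$. On each support, the integer vectors excluded in (c) have density at most $(M+1)/q$, which is exponentially small in $N$.

\begin{example}
The standard basis $(e_j)$ is not optimal, because a cyclic shift preserves both sparsity and the power spectrum. By Theorem \ref{thm.main} the basis $v_j=e_j+q^{-4N^2}g_j$ is optimal.
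\end{example}

The bases $\V_\tau$ are in general not orthogonal. A more elaborate construction preserves orthonormality at no cost in the bounds.

\begin{theorem}\label{thm.orth}
Given a rational orthonormal basis $\W$ and an integer $b\geq 1$, one can compute, in time polynomial in $N$, $b$ and the bit length of $\W$, an optimal rational orthonormal basis $\V$ within distance $2^{-b}$ of $\W$. If $N\ge4M-2$, every $x\in\Q^N$ which is $M$-sparse in $\V$ can be computed up to sign from $a_x$ in polynomial time.
\end{theorem}

Our last result justifies the word optimal. It has no genericity hypothesis on the basis.

\begin{theorem}\label{thm.sharp}
Let $N\ge5$, let $M\le N$, and let $\V$ be any basis of $\R^N$.
\begin{itemize}
\item[(a)] If $N<4M-2$, then two non-zero $M$-sparse vectors with disjoint supports have the same power spectrum.
\item[(b)] If $N<2M$ and $\#S=M$, then a generic vector of $\LL_S(\V)$ is not recoverable.
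\end{itemize}
\end{theorem}

\begin{remark}
The uniqueness statements concern all real signals. The algorithms take an exact rational auto-correlation as input, and we make no claim about noisy data.
\end{remark}

\subsubsection{Comparison with the bounds of \cite{BDES1,BDES2}}
Bendory, Dym, Edidin and Suresh extended the results of \cite{ES} to generic translates of semi-algebraic sets \cite{BDES1,BDES2}. For a generic orthonormal basis they proved that all $M$-sparse vectors are recoverable if $N\ge4M+2$, and generic ones if $N\ge2M+2$ \cite{BDES1}. The orthonormal bases of Theorem \ref{thm.orth} allow one more non-zero coefficient in both statements, and by Theorem \ref{thm.sharp} nothing further is possible. Stability is studied in \cite{ABDE} for generic priors and in \cite{ZZ} for the standard basis.

\subsection{Reconstruction in Fourier and frame phase retrieval}
For real frames, $2M$ phaseless measurements are necessary, and generically sufficient, to determine all $M$-sparse vectors \cite{AT,WX}. That lower bound does not apply here, because most entries of the power spectrum are quadratic forms of rank two. For complex sparse vectors, schemes with $8M-4$ and $6M-2$ designed measurements appear in \cite{YPB} and \cite{Nakos}. Beinert and Plonka \cite{BP} apply Prony's method to $O(M^2)$ samples of a continuous Fourier intensity. Theorem \ref{thm.sharp}(b) may be compared with Xu's theorem \cite{Xu} that almost-everywhere phase retrieval in $\C^d$ needs $2d$ measurements.

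Our method rests on the fact that $\tau=q^{-B}$ is small as a real number but large as a $p$-adic number. Thus $\V_\tau$ is $p$-adically close to a multiple of $(g_j)$, and the power spectrum is close to a list of squared samples of a rational function with at most $M$ poles. Interpolating the square of this function would take about $4M$ samples, and we have only $2M$. Instead we find the signs of all but $r$ samples and locate $r+1$ poles by counting zeros in a chain of discs. The known poles compensate for the lost samples.

Two ingredients of this method are standard. One is the interpolation of the square of a polynomial (see for example \cite{PS}). The other is the locator polynomial of Prony and of Welch and Berlekamp \cite{WB}. The proof of Theorem \ref{thm.sharp}(a) follows the proof of the van Kampen--Flores theorem by the constraint method \cite{BFZ}.

\section{Background in $p$-adic analysis}\label{sec.background}
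Let $N\ge2$, let $p\equiv1\pmod{8N}$ be prime, and put
$$q=p^{2N},\qquad \Lambda=q^{N^2}.$$
By Linnik's theorem \cite[Chapter 18]{IK}, the least prime in a reduced residue class modulo $m$ is at most $m^{O(1)}$. All the primes we use will therefore be of size $N^{O(1)}$.

Fix a field isomorphism of $\C$ with an algebraic closure of $\Q_p$. \emph{From here to the end of Section \ref{sec.orth}, $|\cdot|$ is the resulting $p$-adic absolute value on $\C$}, and $\Z_p$ is the ring of $p$-adic integers. Thus $|q|=1/q$, and the $8N$-th roots of unity lie in $\Z_p$ and are distinct modulo $p$. For vectors we put $\|c\|=\max_j|c_j|$. A \emph{unit} is an element of absolute value $1$. A bar denotes reduction to the residue field, which is infinite and of odd characteristic. If $a$ is a unit and $|a^2-b^2|<1$, then $\bar b=\pm\bar a$, and for this sign $|b\mp a|=|a^2-b^2|$.

For a polynomial $F=\sum F_it^i$ and $0\le j\le N$ let $\|F\|_j=\max_i|F_i|q^{ij}$. This norm is multiplicative. If $F\ne0$, let $n_j(F)$ be the number of roots of $F$ in the disc $|t|\le q^j$, counted with multiplicity. By the theory of Newton polygons \cite[Chapter 6]{Robert}, $n_j(F)$ is the largest $i$ with $|F_i|q^{ij}=\|F\|_j$. For $F\neq0$ of degree less than $N$ we have
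\begin{equation}\label{eq.growth}
|F(q^{-j})|\le\|F\|_j<\Lambda\|F\|_0.
\end{equation}

Let $t_0,\dots,t_{R-1}\in\Z_p$ be distinct modulo $p$, and let $T\subset[0,R-1]$. Lagrange interpolation gives
\begin{equation}\label{eq.interp}
\|F\|_0=\max_{k\in T}|F(t_k)|\qquad\text{if }\deg F<\#T.
\end{equation}
We need the following sampled form of Rouch\'e's theorem.

\begin{lemma}\label{lem.rouche}
Let $F,G$ be polynomials of degree less than $\#T$ with $\|G\|_0=1$. Let $h,h'$ be polynomials with $\|h-1\|_j<1$ and $\|h'-1\|_j<1$. If $|(Fh-Gh')(t_k)|\le\Lambda^{-1}$ for all $k\in T$, then $F\ne0$ and $n_j(F)=n_j(G)$.
\end{lemma}
\begin{proof}
Write $\operatorname{rem}$ for the remainder on division by $Z=\prod_{k\in T}(t-t_k)$. The norm $\|Z\|_j$ is attained at the leading term, so no step of long division increases $\|\cdot\|_j$. Now
$$F-G=\operatorname{rem}(Fh-Gh')-\operatorname{rem}(F(h-1))+\operatorname{rem}(G(h'-1)).$$
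By \eqref{eq.interp} and \eqref{eq.growth}, the first term has $\|\cdot\|_j<1\le\|G\|_j$. Hence $\|F-G\|_j<\max(\|F\|_j,\|G\|_j)$. It follows that $F$ and $G$ have the same norm and attain it at the same indices.
\end{proof}

From algebraic geometry we use two facts \cite[Exercises II.3.19, II.3.22]{Hartshorne}. The image of a constructible set under a morphism is constructible. The locus over which the fibers of a constructible set have a given dimension is also constructible.

\begin{lemma}\label{lem.dense}
A constructible subset of $\C^M$ which misses a non-empty $p$-adically open set lies in a proper algebraic subset.
\end{lemma}
\begin{proof}
A Zariski dense constructible set contains a non-empty Zariski open set, and a non-zero polynomial cannot vanish on a $p$-adic ball.
\end{proof}

\section{Reduction to the case of Cauchy systems}
\subsection{Cauchy systems}
Write $\C^S$ for the vectors of $\C^N$ supported in $S$. A coefficient vector is $M$-sparse if it has at most $M$ non-zero entries. Put
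$$f_c(t)=\sum_{j=1}^N\frac{c_j}{1-q^jt},\qquad Q_S(t)=\prod_{j\in S}(1-q^jt).$$
The formula $f_c=P/Q_S$ identifies $\C^S$ with the polynomials $P$ of degree less than $\#S$. Note that $Q_S(t_k)\equiv1\pmod q$ and that $|Q_S(q^{-j})|\ge1$ for $j\notin S$. Since $c_j=P(q^{-j})/Q_{S\setminus\{j\}}(q^{-j})$, we get
\begin{equation}\label{eq.residue}
|c_j|\le|P(q^{-j})|\qquad(j\in S).
\end{equation}

\begin{definition}
A \emph{Cauchy system} is a tuple $y=(y_0,\dots,y_{R-1})$ of quadratic forms on $\C^N$ of the shape
$$y_k(c)=f_c(t_k)^2+E_k(c),$$
where $t_0,\dots,t_{R-1}\in\Z_p$ are distinct modulo $p$ and all coefficients of the $E_k$ have absolute value at most $\Lambda^{-4}$.
\end{definition}

If $\|c\|,\|c'\|\le\Lambda$, then
\begin{equation}\label{eq.E}
|E_k(c)|\le\Lambda^{-2},\qquad|E_k(c)-E_k(c')|\le\Lambda^{-3}\|c-c'\|.
\end{equation}

\begin{lemma}\label{lem.norms}
Let $c\in\C^S$, $f_c=P/Q_S$ and $\#T\ge\#S$. Then
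$$\max_{k\in T}|f_c(t_k)|=\|P\|_0,\qquad\|c\|\le\Lambda\|P\|_0,\qquad\max_{k\in T}|y_k(c)|=\|P\|_0^2.$$
\end{lemma}
\begin{proof}
The first claim is \eqref{eq.interp}. The second follows from \eqref{eq.residue} and \eqref{eq.growth}. It gives $|E_k(c)|\le\Lambda^{-2}\|P\|_0^2$, which implies the third.
\end{proof}

\subsection{The power spectrum as a Cauchy system}
For $x\in\C^N$ and $0\le k<R$ let $\Phi_k(x)=\hat x[k]\hat x[-k]$. These quadratic forms extend the power spectrum of real vectors.

\begin{proposition}\label{prop.reduction}
If $|w_j[n]|\le\Lambda^{-4}|\tau|$ for all $j,n$, then the forms $y_k(c)=\tau^{-2}\Phi_k(\V_\tau c)$ are a Cauchy system. This applies to the values of $\tau$ in Theorem \ref{thm.main}(b).
\end{proposition}
\begin{proof}
Put $t_k=3+\omega^k+\omega^{-k}$, so that $\hat g_j[\pm k]=1/(1-q^jt_k)$. For $0\le l<k<R$ the difference
$$t_k-t_l=\omega^{-k}(1-\omega^{k+l})(1-\omega^{k-l})$$
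is a unit. If $x=\V_\tau c$ then $\tau^{-1}\hat x[\pm k]$ equals $f_c(t_k)$ plus a linear form in $c$ whose coefficients have absolute value at most $\Lambda^{-4}$. Multiplying the two expressions proves the first claim. For the second, $w_j[n]/\tau$ is an integer divisible by $q^B$.
\end{proof}

\section{Recovering every sparse vector from a Cauchy system}\label{sec.every}
\begin{proposition}\label{prop.every}
Let $y$ be a Cauchy system and let $2M\le R$. If $c,c'\in\C^N$ are $M$-sparse and $y(c)=y(c')$, then $c'=\pm c$.
\end{proposition}
We prove this by describing a procedure which reconstructs $c$ from the values $y_k=y_k(c)$, $0\le k<2M$. By Lemma \ref{lem.norms} these all vanish only if $c=0$, so assume $c\neq0$. For the analysis, fix a set $S$ of size $M$ containing the support of $c$, and write $f_c=P/Q_S$ and $S_j=S\cap[1,j]$.

\subsection{Finding most of the signs}\label{sec.signs}
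Choose $k_0$ with $|y_{k_0}|$ maximal. Divide the data by $y_{k_0}$, and divide $c$ by a square root of $y_{k_0}$. Then $\|P\|_0=1$ and $\|c\|\le\Lambda$ by Lemma \ref{lem.norms}, and \eqref{eq.E} gives
$$\bar P(\bar t_k)^2=\bar y_k\qquad(0\le k<2M).$$
Replacing $c$ by $-c$ if necessary, we may assume $\bar P(\bar t_{k_0})=1$. Since $\deg\bar P^2\le2M-2$, interpolation determines $\bar P^2$, and hence $\bar P$. Let
$$T=\{k<2M:\bar y_k\ne0\},\qquad r=2M-\#T.$$
Then $r\le\deg\bar P=n_0(P)\le M-1$. For $k\in T$ let $b_k$ be the square root of $y_k$ with residue $\bar P(\bar t_k)$. By \eqref{eq.E},
\begin{equation}\label{eq.b}
|b_k-f_c(t_k)|\le\Lambda^{-2}\qquad(k\in T).
\end{equation}

\subsection{Finding part of the support}
The next lemma is the key step. A pole of $f_c$ escapes detection only if $P$ has a root in the same annulus, and $r$ of the roots of $P$ are already known to lie in the unit disc.

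\begin{lemma}\label{lem.winding}
From $\bar P$ and any numbers $b_k$ satisfying \eqref{eq.b}, one can compute a set $H\subset S$ with $\#H\ge r+1$.
\end{lemma}
\begin{proof}
For $0\le j\le N$ put
$$\nu_j=\#S_j-n_j(P),\qquad H_j=\{i\in[1,j]:\nu_i=\nu_{i-1}+1\}.$$
An index $i\le j$ lies in $H_j$ exactly when $i\in S$ and $n_i(P)=n_{i-1}(P)$. Therefore $H_j\subset S_j$ and
\begin{equation}\label{eq.missed}
\#(S_j\setminus H_j)\le n_j(P)-n_0(P)\le M-1-r.
\end{equation}
In particular $H=H_N$ has at least $r+1$ elements. It remains to compute the $\nu_j$.

We know $\nu_0=-\deg\bar P$. Suppose that $\nu_0,\dots,\nu_{j-1}$, and hence $H_{j-1}$, are known. Find polynomials $(A,D)\ne(0,0)$ with $\deg A\le M-1$, $\deg D\le M-r$ and
$$A(t_k)=b_kQ_{H_{j-1}}(t_k)D(t_k)\qquad(k\in T).$$
This is possible because there are $2M-r$ homogeneous linear equations in $2M-r+1$ unknowns. As $\#T>M-1$ we have $D\ne0$, and we scale so that $\|D\|_0=1$.

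Let $U=S_j\setminus H_{j-1}$. By \eqref{eq.missed} for $j-1$ we have $\#U\le M-r$. So $F=AQ_U$ and $G=PD$ both have degree at most $2M-r-1<\#T$, and $\|G\|_0=1$. The polynomial $h=Q_{S\setminus S_j}$ satisfies $\|h-1\|_j<1$, and
$$(Fh-G)(t_k)=(b_k-f_c(t_k))\,Q_S(t_k)D(t_k)\qquad(k\in T).$$
Lemma \ref{lem.rouche} gives $n_j(A)+\#U=n_j(P)+n_j(D)$. Thus
$$\nu_j=\#H_{j-1}+n_j(D)-n_j(A),$$
and the right-hand side is known.
\end{proof}

\subsection{Finding the coefficients}
\begin{lemma}\label{lem.prony}
Let $H\subset[1,N]$, $n\ge0$ and $T\subset[0,R-1]$ satisfy $\#H+n\le N$ and $\#H+2n\le\#T$. Suppose that $c$ has at most $n$ non-zero entries outside $H$, and that $|b_k-f_c(t_k)|\le\eta$ for $k\in T$. From $H$, $n$ and the $b_k$ one can compute $c'$ with $\|c'-c\|\le\Lambda^2\eta$.
\end{lemma}
\begin{proof}
We may assume $\#T=\#H+2n$. Find $(A,D)\ne(0,0)$ with $\deg A<\#H+n$, $\deg D\le n$ and $A(t_k)=b_kQ_H(t_k)D(t_k)$ for $k\in T$. Again $D\ne0$, and we scale so that $\|D\|_0=1$. Let
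$$J=\{j\in[1,N]\setminus H:|D(q^{-j})|<1\}.$$
We claim that $\#J\le n$. For any set $J'$ of $n+1$ indices, Lagrange's formula reads
$$D=\sum_{j\in J'}D(q^{-j})\,\frac{Q_{J'\setminus\{j\}}}{Q_{J'\setminus\{j\}}(q^{-j})},$$
so $J'\subset J$ would imply $\|D\|_0<1$. Now let $c'\in\C^{H\cup J}$ be the unique vector with $f_{c'}(t_k)=b_k$ for the first $\#(H\cup J)$ elements $k$ of $T$.

To bound the error, choose $U$ of size $n$, disjoint from $H$, with $c\in\C^{H\cup U}$. Write $f_c=P/Q_{H\cup U}$. The polynomial $X=PD-AQ_U$ has degree less than $\#T$, and $|X(t_k)|\le\eta$ for $k\in T$. Hence $\|X\|_0\le\eta$. For $j\in U\setminus J$, \eqref{eq.residue} and \eqref{eq.growth} give
$$|c_j|\le|P(q^{-j})D(q^{-j})|=|X(q^{-j})|\le\Lambda\eta.$$
So the restriction $c''$ of $c$ to $H\cup J$ satisfies $\|c-c''\|\le\Lambda\eta$. Consequently $|f_{c'-c''}(t_k)|\le\Lambda\eta$ at the nodes which define $c'$, and Lemma \ref{lem.norms} gives $\|c'-c''\|\le\Lambda^2\eta$.
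\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.every}]
Take $H$ from Lemma \ref{lem.winding} and put $n=M-\#H$. Then $\#H+2n=2M-\#H<\#T$. We construct vectors $c^{(i)}$ with $\|c^{(i)}-c\|\le\Lambda^{1-i}$, starting from $c^{(0)}=0$. Given $c^{(i)}$ and $k\in T$, let $b_k^{(i)}$ be the square root of $y_k-E_k(c^{(i)})$ with residue $\bar P(\bar t_k)$. By \eqref{eq.E},
\begin{equation}\label{eq.iterate}
|b^{(i)}_k-f_c(t_k)|\le\Lambda^{-2-i}.
\end{equation}
Lemma \ref{lem.prony} then produces $c^{(i+1)}$ with $\|c^{(i+1)}-c\|\le\Lambda^{-i}$.

The sequence $c^{(i)}$ is constructed from the data alone, and it converges to the normalization of any $M$-sparse vector with these data. Hence that vector is unique up to sign.
\end{proof}

\subsection{Running time}\label{sec.time}
In our applications the signal $x\in\Q^N$ is the image of $c$ under a known invertible matrix over $\Q_p$. This matrix, the coefficients of the Cauchy system and the data $y_k$ lie over $\Q_p$ and can be computed modulo $p^m$ in time polynomial in $m$ and the input length.

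The polynomial $\bar P$ is found over $\mathbb F_p$ by taking a power series square root at $\bar t_{k_0}$. The numbers $b_k^{(i)}\in\Z_p$ are found by Hensel lifting. At step $i$ we may replace $t_k$ and $b_k^{(i)}$ by integers congruent to them modulo $\Lambda^{i+3}$. Since $\|c\|\le\Lambda$, this preserves \eqref{eq.b} and \eqref{eq.iterate}. Lemmas \ref{lem.winding} and \ref{lem.prony} then require only valuations of rational numbers and linear algebra over $\Q$, on inputs of bit length polynomial in $N$ and $i$.

We thus obtain, in polynomial time, any prescribed number of $p$-adic digits of the ratios $x[n]/x[n_0]$, where $|x[n_0]|$ is maximal. Rational reconstruction \cite[Section 5.10]{GG} recovers these ratios exactly once the number of digits exceeds a constant multiple of their bit length. The value $a_x[0]=\sum_n x[n]^2$ then fixes the scale up to sign. As the bit length of $x$ is not known in advance, we double the precision until the candidate is $M$-sparse and has auto-correlation $a_x$.

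\section{Recovering generic vectors - proof of Theorem \ref{thm.main}}
\begin{proposition}\label{prop.generic}
Let $y$ be a Cauchy system, let $M<R$ and let $\#S=M$. There is a non-empty $p$-adically open set of vectors $c\in\C^S$ for which $\pm c$ are the only $M$-sparse solutions $c'$ of $y(c')=y(c)$.
\end{proposition}
\begin{proof}
We use the indices $0\le k\le M$. The units $z_k=\prod_{l\ne k}(t_k-t_l)^{-1}$ satisfy $\sum_kz_kF(t_k)=0$ whenever $\deg F<M$. Write $f_c=P/Q_S$ and $u_k=z_kP(t_k)$. Then $u_1,\dots,u_M$ are linear coordinates on $\C^S$, and $u_0=-u_1-\dots-u_M$.

For a set $S'$ of size $M$ and $\sigma\in\{\pm1\}^{M+1}$, put $\rho_k=\sigma_kQ_{S'}(t_k)/Q_S(t_k)$ and
$$\ell_{S',\sigma}(c)=\sum_{k=0}^M\rho_ku_k=\sum_{k=1}^M(\rho_k-\rho_0)u_k.$$
Call $(S',\sigma)$ trivial if $S'=S$ and $\sigma$ is constant. We claim that $\max_k|\rho_k-\rho_0|\ge\Lambda^{-1}$ for every non-trivial pair. If $\sigma$ is not constant this holds because $\bar\rho_k=\sigma_k$. Otherwise \eqref{eq.interp} shows that the maximum equals $\|X\|_0$, where $X=\sigma_0Q_{S'}-\rho_0Q_S$. For $j\in S\setminus S'$ we have $|X(q^{-j})|\ge1$, and the claim follows from \eqref{eq.growth}.

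The residue field is infinite, so we can choose $(\bar u_1,\dots,\bar u_M)$ outside any finite union of hyperplanes. Hence there is a non-empty open set of $c$ on which $u_0,\dots,u_M$ are units and $|\ell_{S',\sigma}(c)|\ge\Lambda^{-1}$ for all non-trivial pairs.

Take such a $c$, and suppose that $c'\in\C^{S'}$ has $y(c')=y(c)$. By Lemma \ref{lem.norms}, $\|c\|,\|c'\|\le\Lambda$. By \eqref{eq.E} there are signs $\sigma_k$ with $|f_{c'}(t_k)-\sigma_kf_c(t_k)|\le\Lambda^{-2}$. Since $\sum_kz_kQ_{S'}(t_k)f_{c'}(t_k)=0$, we get $|\ell_{S',\sigma}(c)|\le\Lambda^{-2}$. So the pair is trivial, and after changing the sign of $c'$ we may assume that all $\sigma_k=1$. Lemma \ref{lem.norms} and \eqref{eq.E} now give
$$\|c-c'\|\le\Lambda\max_k|f_c(t_k)-f_{c'}(t_k)|=\Lambda\max_k|E_k(c)-E_k(c')|\le\Lambda^{-2}\|c-c'\|.$$
Therefore $c'=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(a),(b)]
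For $\tau\in\C$ and $\#S=M$, let $\mathcal N_{S,\tau}$ be the set of $c\in\C^S$ such that $\Phi(\V_\tau c')=\Phi(\V_\tau c)$ for some $M$-sparse $c'\ne\pm c$. These sets form a constructible family in $\tau$. Call $\tau$ good if $\mathcal N_{S,\tau}$ is empty whenever $2M\le R$, and has dimension less than $M$ whenever $M<R$. If $\tau$ is real and good and $\V_\tau$ is a basis, then restricting to real points shows that $\V_\tau$ is optimal.

By Propositions \ref{prop.every} and \ref{prop.generic} and Lemma \ref{lem.dense}, every $\tau$ satisfying the hypothesis of Proposition \ref{prop.reduction} is good. Together with Section \ref{sec.time} this proves (b). The values of $\tau$ which are not good form a constructible subset of $\C$ which misses all $\tau$ with $|\tau|$ large. By Lemma \ref{lem.dense} this set is finite. Finally $\det\V_\tau$ is a polynomial in $\tau$ which is non-zero at $0$. This proves (a).
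\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(c)]
Let $s=\sum_jc_j$, so that $1/q<|s|\le1$. We have $f_c(t_k)\equiv s\pmod q$. Hence $f_c(t_k)/s$ and $y_k/s^2$ have residue $1$ for all $k<R$. In particular $|s|$ is known. Let $s_0$ be the square root of $y_0$ for which $s_0/s$ has residue $1$. The square root $b_k$ of $y_k/y_0$ with residue $1$ is then within $\Lambda^{-2}$ of $f_c(t_k)/s_0$.

Suppose that we know the set $H$ of the $h$ smallest elements of the support, where $0\le h<M$. The divided difference of $Q_Hf_c$ at $t_0,\dots,t_{h+1}$ is
$$\Delta=\sum_{j\notin H}c_jq^j\,\frac{\prod_{i\in H}(q^j-q^i)}{\prod_{k=0}^{h+1}(1-q^jt_k)}.$$
Indeed, $Q_H(t)/(1-q^jt)$ differs from $Q_H(q^{-j})/(1-q^jt)$ by a polynomial of degree less than $h$. Put $\Delta'=\Delta/\prod_{i\in H}q^i$. A non-zero term of $\Delta'$ has absolute value $|c_j|q^{-j}\in(q^{-j-1},q^{-j}]$. So either $H$ is the whole support and $\Delta'=0$, or $|\Delta'|\in(q^{-j-1},q^{-j}]$, where $j$ is the next element of the support.

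The $b_k$ determine $\Delta'/s_0$ with error at most $\Lambda^{-1}\le q^{-N-1}$, and $|s_0|=|s|\le1$ is known. We can therefore decide which case occurs and find $j$. Repeating this step gives the support.

Now run the iteration \eqref{eq.iterate} for the vector $c/s_0$, with $H$ the support, $n=0$, $T=[0,R-1]$ and all residues equal to $1$. It converges to $c/s_0$. Thus two vectors which satisfy the hypotheses of (c) and have the same data agree up to sign. We finish as in Section \ref{sec.time}, accepting a candidate only if it satisfies these hypotheses.
\end{proof}

\section{Orthonormal bases - proof of Theorem \ref{thm.orth}}\label{sec.orth}
For an orthonormal basis, Parseval's identity forces one linear combination of the measurements to be the sum of the squares of the coefficients. We make this combination serve as one sample of a Cauchy system. This works only on supports containing a distinguished index, so we use a different prime for each index. Throughout, $\ip{\cdot}{\cdot}$ is the standard bilinear form.

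\subsection{A construction at one prime}
\begin{definition}
A matrix $\V\in\Q_p^{N\times N}$ is \emph{adapted to $p$ at the index $N$} if there is a substitution
\begin{equation}\label{eq.subst}
\xi_j=\gamma_jc_j\quad(j<N),\qquad\xi_N=\gamma_Nf_c(0)=\gamma_N\sum_{j=1}^Nc_j,\qquad\gamma_1,\dots,\gamma_N\in\Q_p^\times,
\end{equation}
under which $R$ suitable $\Q_p$-linear combinations of the forms $\Phi_k(\V\xi)$ become a Cauchy system with $t_k=k$. It is adapted to $p$ at the index $i$ if this holds after exchanging columns $i$ and $N$.
\end{definition}
The substitution \eqref{eq.subst} is invertible and maps $\C^S$ onto itself whenever $N\in S$. Changing the signs of columns preserves adaptedness.

\begin{lemma}\label{lem.local}
There is an orthogonal matrix $\V_p$ over $\Q_p$, with entries of absolute value at most $p^{N^{O(1)}}$, such that every matrix over $\Q_p$ within $p^{-N^{C}}$ of $\V_p$ is adapted to $p$ at $N$. Here $C$ is an absolute constant. The matrix $\V_p$, the substitution and the linear combinations can be computed to any precision $p^{-e}$ in time polynomial in $N,p,e$.
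\end{lemma}
\begin{proof}
Let $n=\lfloor N/2\rfloor=R-1$ and $m=N-1-n$. Thus $m=n$ for odd $N$ and $m=n-1$ for even $N$. The orthogonal matrix $\mathcal F$ of the real Fourier transform has entries in the $8N$-th cyclotomic field, hence in $\Q_p$. Its rows fall into $m$ pairs and one or two singletons, according as $N$ is odd or even. Up to a factor $N$ or $N/2$, the $\Phi_k(x)$ are the sums of squares of the entries of $\mathcal Fx$ over these blocks. We construct an orthogonal matrix $U$ with the same block pattern and take $\V_p=\mathcal F^TU$.

For $j<N$ choose $s_j\in\Q_p^\times$ with
$$s_j^2=\frac{\prod_{k=1}^m(1-kq^j)\prod_{k=1}^n(1-kq^j)}{\prod_{l<N,\ l\ne j}(q^j-q^l)}.$$
This is possible because $-1$, $q$ and the elements of $1+p\Z_p$ are squares. The vectors
$$u_k=\Big(\frac{s_j}{1-kq^j}\Big)_{j<N}\in\Q_p^{N-1}\subset\Q_p^N,\qquad1\le k\le n,$$
are linearly independent, being the rows of a scaled Cauchy matrix. For $k\le m$ and $l\le n$, the product $\ip{u_k}{u_l}$ is the divided difference of a polynomial of degree $N-3$ at the $N-1$ nodes $q^j$. So it vanishes.

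Choose $u'_1,\dots,u'_n\in\Q_p^{N-1}$ with $\ip{u'_k}{u_l}=\delta_{kl}$, and put
$$u_k^*=u'_k-\frac12\sum_{l\le m}\ip{u'_k}{u'_l}u_l\quad(k\le m),\qquad z=\sum_{k\le n}\frac{u'_k}{k}.$$
Then $\ip{u_k^*}{u_l^*}=0$, $\ip{u_k^*}{u_l}=\delta_{kl}$ and $\ip{u_k}{z}=1/k$. So the pairs $u_k,u_k^*$ span $m$ orthogonal hyperbolic planes. For odd $N$ these fill $\Q_p^{N-1}$. For even $N$ their orthogonal complement in $\Q_p^{N-1}$ is spanned by $u_n$, and comparing discriminants shows that $\ip{u_n}{u_n}$ is a non-zero square.

Let $\kappa$ be a high power of $p$. For $1\le k\le m$ put $\epsilon_k=\kappa^{m+2-k}$ and
$$\alpha_k=\frac{u_k}{\epsilon_k}+\frac{\epsilon_ku_k^*}{2},\qquad\beta_k=\sqrt{-1}\Big(\frac{u_k}{\epsilon_k}-\frac{\epsilon_ku_k^*}{2}\Big),$$
and let $\beta_{m+1}=e_N$. We obtain an orthonormal basis of $\Q_p^N$ with the required pattern: the pairs $\{\alpha_k,\beta_{k+1}\}$, the singleton $\{\beta_1\}$, and for even $N$ the singleton $\{u_n/\sqrt{\ip{u_n}{u_n}}\}$. Let $\rho$ be the reflection in the hyperplane orthogonal to $e_N-\kappa z/2$. Define $U\xi$ to be the list of coordinates of $\rho\xi$ in this basis.

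In \eqref{eq.subst} take $\gamma_j=(q^j-q^N)/s_j$ for $j<N$, and $\gamma_N=1/\kappa$. Write $O(\kappa^a)$ for a form in $c$ whose coefficients have absolute value at most a constant times $|\kappa|^a$ as $|\kappa|\to0$. The last coordinate of $\rho\xi$ is $O(\kappa^{-1})$, and the others are $\xi_j+z_jf_c(0)+O(\kappa)$. Therefore
$$\ip{u_k}{\rho\xi}=\sum_{j<N}\frac{c_j(q^j-q^N)}{1-kq^j}+\frac{f_c(0)}{k}+O(\kappa)=\theta_kf_c(k)+O(\kappa),\qquad\theta_k=\frac{1-kq^N}{k}.$$
For $1\le k\le m$ we have $\epsilon_k\ip{\alpha_k}{\rho\xi}=\theta_kf_c(k)+O(\kappa)$ and $\epsilon_k\ip{\beta_{k+1}}{\rho\xi}=O(\kappa)$. Hence
$$(\epsilon_k/\theta_k)^2\big(\ip{\alpha_k}{\rho\xi}^2+\ip{\beta_{k+1}}{\rho\xi}^2\big)=f_c(k)^2+O(\kappa).$$
For even $N$, a multiple of the block containing $u_n$ gives $f_c(n)^2+O(\kappa)$. Finally, the sum over all blocks is $\ip\xi\xi$, and $\kappa^2\ip\xi\xi=f_c(0)^2+O(\kappa)$. These $R$ forms are a Cauchy system when $|\kappa|$ is small.

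It remains to bound the sizes. The $s_j^2$ are rational numbers of bit length $N^{O(1)}\log p$. The $u'_k$ can be found by linear algebra over $\Q$, with $j$-th entry $s_j$ times a rational number of bit length $N^{O(1)}\log p$. So all the implied constants are at most $p^{N^{O(1)}}$, and we can take $\kappa=p^{N^{O(1)}}$. The entries of $\V_p$, the $\gamma_j$ and the multipliers of the blocks then have absolute value at most $p^{N^{O(1)}}$. Hence for large $C$ a perturbation of $\V_p$ of size $p^{-N^C}$ changes the coefficients of our forms by at most $\Lambda^{-4}$. Square roots and roots of unity are computed by search modulo $p$ and Hensel lifting.
\end{proof}

\subsection{Combining the primes}
For $1\le i\le N$ let $p_i$ be the least prime congruent to $1+8Ni$ modulo $(8N)^2$. These primes are distinct and of size $N^{O(1)}$.

\begin{lemma}\label{lem.global}
Given $\W$ and $b$ as in Theorem \ref{thm.orth}, one can compute, within the time stated there, a rational orthogonal matrix $\V$ at Euclidean distance at most $2^{-b}$ from $\W$ which is adapted to $p_i$ at $i$ for every $i$.
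\end{lemma}
\begin{proof}
We use the Cayley transform $\mathcal C(X)=(I-X)(I+X)^{-1}$. It is an involution which exchanges skew-symmetric and orthogonal matrices wherever it is defined.

Let $\V^{(i)}$ be the matrix $\V_{p_i}$ of Lemma \ref{lem.local} with columns $i$ and $N$ exchanged, and let $Y_i=\W^T\V^{(i)}$. As in \cite{LO}, we adjust the signs of the columns of $\V^{(i)}$ to make $I+Y_i$ invertible. The two choices for the sign of column $k$ give two values of the $k$-th leading principal minor of $I+Y_i$, and their sum is twice the previous minor. So the signs can be chosen successively to make $|\det(I+Y_i)|\ge1$ at $p_i$. Then $X_i=\mathcal C(Y_i)$ is skew-symmetric. The valuations of the entries of $X_i$ and of $(I+X_i)^{-1}=(I+Y_i)/2$ are bounded below by minus a polynomial in the input length.

By the Chinese remainder theorem we can find a rational skew-symmetric $X$ which agrees with each $X_i$ modulo $p_i^e$, for any prescribed polynomially bounded $e$. Dividing $X$ by a large integer congruent to $1$ modulo sufficiently high powers of all the $p_i$ preserves these congruences and makes its real operator norm at most $2^{-b-1}/N$. For $e$ large enough, $\V=\W\,\mathcal C(X)$ is within $p_i^{-N^C}$ of $\V^{(i)}$ for every $i$, and it is within $2^{-b}$ of $\W$.
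\end{proof}

\subsection{Disjoint supports}
Two supports with a common index $i$ can be compared at $p_i$ by our earlier results. Disjoint supports need one more argument.

\begin{lemma}\label{lem.disjoint}
Let $y$ be a Cauchy system with $t_0=0$, and let $M<R$. Let $S,S'$ be disjoint sets of size $M$ with $N\in S$. Suppose that $c\in\C^S$ and $c'\in\C^{S'\cup\{N\}}$ satisfy $f_{c'}(0)=0$ and $y(c)=y(c')$. Write $f_c=P/Q_S$. Then $|f_c(0)|\le\Lambda^{-1}\|P\|_0$. If moreover $2M\le R$, then $c=0$.
\end{lemma}
\begin{proof}
Suppose $c\ne0$, and scale both vectors so that $\|P\|_0=1$. Write $f_{c'}=P'/Q_{S'\cup\{N\}}$, where $\deg P'\le M$. Lemma \ref{lem.norms} gives $\|P'\|_0=1$, so $|f_c(t_k)^2-f_{c'}(t_k)^2|\le\Lambda^{-2}$ by \eqref{eq.E}. The case $k=0$ is the first claim.

Now let $2M\le R$. The polynomial $\bar P^2-\bar P'^2$ has degree at most $2M$, a double root at $0$, and $2M-1$ other roots. So it vanishes, and after changing the sign of $c'$ we have $\bar P=\bar P'$. Let $r\ge1$ be the number of $k<2M$ with $\bar P(\bar t_k)=0$. Let $T$ consist of the other $k<2M$ together with $0$. Then $\#T=2M-r+1$, and $|f_c(t_k)-f_{c'}(t_k)|\le\Lambda^{-1}$ for $k\in T$.

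Put $S_j=S\cap[1,j]$ and $S'_j=S'\cap[1,j]$. We show by induction that
\begin{equation}\label{eq.induction}
n_j(P)-\#S_j=n_j(P')-\#S'_j\ge r\qquad(0\le j<N).
\end{equation}
This holds for $j=0$. If it holds for $j-1$, then $\#S_j\le M-r$ and $\#S'_j\le M-r+1$. So $F=P'Q_{S_j}$ and $G=PQ_{S'_j}$ have degree at most $2M-r<\#T$. Lemma \ref{lem.rouche}, with $h=Q_{S\setminus S_j}$ and $h'=Q_{(S'\cup\{N\})\setminus S'_j}$, gives the equality in \eqref{eq.induction}. The index $j$ is missing from at least one of $S$ and $S'$, so at least one side has not decreased. This gives the inequality.

For $j=N-1$ we have $\#S_j=M-1\ge n_j(P)$, which contradicts $r\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.orth}]
Let $\V$ be given by Lemma \ref{lem.global}. Let $\#S=\#S'=M$, and consider $\xi\in\C^S$ and $\xi'\in\C^{S'}$ with $\Phi(\V\xi)=\Phi(\V\xi')$. Choose $i\in S$, in $S\cap S'$ if possible. We work at $p_i$ and exchange the indices $i$ and $N$. Let $c,c'$ correspond to $\xi,\xi'$ under \eqref{eq.subst}, so that $y(c)=y(c')$. If $S$ meets $S'$, then $c\in\C^S$ and $c'\in\C^{S'}$. If not, then $\xi'_N=0$ and we are in the situation of Lemma \ref{lem.disjoint}.

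Suppose $2M\le R$. In the first case Proposition \ref{prop.every} gives $\xi'=\pm\xi$. In the second case $c=0$, and then $c'=0$ by Lemma \ref{lem.norms}. This proves (i).

Suppose $M<R$. We claim that $\xi'=\pm\xi$ is forced for all $\xi$ in a non-empty $p_i$-adically open subset of $\C^S$. In the first case this is Proposition \ref{prop.generic}. In the second case no $\xi'$ exists when $|f_c(0)|>\Lambda^{-1}\|P\|_0$, and this open condition holds at $c=e_N$. By Lemma \ref{lem.dense}, for each $S'$ the remaining $\xi$ lie in a proper algebraic subset. Taking the union over $S'$ proves (ii).

To reconstruct a non-zero rational $x$ when $2M\le R$, run the algorithm of Section \ref{sec.time} at all $N$ primes in parallel. If $i$ lies in the support of $x$ with respect to $\V$, then the vector $c$ at $p_i$ is $M$-sparse, so that run ends in polynomial time. By (i), any $M$-sparse candidate with auto-correlation $a_x$ equals $\pm x$.
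\end{proof}

\section{Optimality of the bounds - proof of Theorem \ref{thm.sharp}}
We return to the Euclidean topology and regard $\Phi$ as a map $\R^N\to\R^R$.

\begin{proof}[Proof of Theorem \ref{thm.sharp}(a)]
The hypotheses give $R+2\le N$ and $R+2\le2M+1$. Regard $\R^{R+2}$ as the space of coefficients of the first $R+2$ basis vectors. Write $u=u^+-u^-$ for the decomposition into positive and negative parts. Let $h(u)$ be the distance from $u$ to the closed set of vectors with at most $M$ non-zero entries. The map
$$S^{R+1}\to\R^{R+1},\qquad u\mapsto\big(\Phi(\V u^+)-\Phi(\V u^-),\ h(u^+)-h(u^-)\big)$$
is continuous and odd, so by the Borsuk--Ulam theorem it has a zero $u$. The supports of $u^+$ and $u^-$ are disjoint, so one of them has at most $M$ elements. Since $h(u^+)=h(u^-)$, both do. The vectors $\V u^\pm$ have the same power spectrum and are not both zero, so neither is zero.
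\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(b)]
Here $M\ge R$. Let $x=\sum_{j\in S}c_jv_j$ be a point with all $c_j\ne0$ at which the differential of $\Phi|_{\LL_S(\V)}$ has maximal rank. These points form a non-empty Zariski open set. If the rank is less than $M$, the constant rank theorem shows that the fiber through $x$ has positive dimension. So $x$ is not recoverable.

Otherwise $M=R<N$ and the differential is invertible. Choose $l\notin S$, and let $\Sigma$ be the boundary of the simplex with vertices $Mc_jv_j$ ($j\in S$) and $v_l$. It is an $(R-1)$-sphere consisting of non-zero, pairwise non-proportional $M$-sparse vectors, and $x$ is the barycenter of one of its facets. The map
$$\varphi=\Phi\Big/\sum_k\Phi_k$$
sends $\Sigma$ to an affine space of dimension $R-1$. As a map to the one-point compactification it is not surjective, so it has degree $0$.

On $\LL_S(\V)$ the kernel of $d\varphi_x$ is the line $\R x$, which is transverse to the facet. So $\varphi|_\Sigma$ is a local homeomorphism at $x$. If $x$ were the only preimage of $\varphi(x)$, the degree would be $\pm1$ by the local degree formula \cite[Proposition 2.30]{Hatcher}. Hence $\varphi(x')=\varphi(x)$ for some other $x'\in\Sigma$. A positive multiple of $x'$ has the same power spectrum as $x$ and is different from $\pm x$.
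\end{proof}

\section{Future directions}
Our algorithms use the $p$-adic digits of exact data. It is natural to ask whether some orthonormal basis admits a polynomial time algorithm at $N=4M-2$ which tolerates real noise. In the range $2M\le N<4M-2$, Theorem \ref{thm.main}(c) covers all but an exponentially small proportion of the integer coefficient vectors. We do not know whether it can be extended to all rational points of a Zariski open set. Finally, our criterion for optimality is sufficient but not necessary, and our methods give no algorithm for an arbitrary optimal basis.

\end{document}
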